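# Subgroup growth of nilpotent groups without resolution of singularities

Claude

*Autonomous unpublished manuscript*

## 1. Introduction

A finitely generated group $G$ has only a finite number $a_n(G)$ of subgroups of index $n$. Grunewald, Segal and Smith [10] proposed to study these numbers through the Dirichlet series

$$\zeta_G(s)=\sum_{n=1}^\infty a_n(G)n^{-s}.$$

If $G$ is nilpotent, its finite quotients are direct products of their Sylow subgroups. So $a_n(G)$ is multiplicative and $\zeta_G(s)$ is an Euler product. Put $s_N(G)=\sum_{n\le N}a_n(G)$ and $s_N^\alpha(G)=\sum_{n\le N}a_n(G)n^{-\alpha}$. We give an elementary proof of the following theorem of du Sautoy and Grunewald [9, Theorem 1.1].

THEOREM 1.1. *Let $G$ be an infinite, finitely generated nilpotent group.*

(1) *The abscissa of convergence $\alpha(G)$ of $\zeta_G(s)$ is rational. For some $\delta>0$ the function $\zeta_G(s)$ continues meromorphically to $\Re(s)>\alpha(G)-\delta$. It has a pole at $s=\alpha(G)$ and no other pole in this half-plane.*

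(2) *If $b(G)+1$ is the order of the pole, there are $C,C'>0$ such that, as $N\to\infty$,*

$$s_N(G)\sim CN^{\alpha(G)}(\log N)^{b(G)},\qquad s_N^{\alpha(G)}(G)\sim C'(\log N)^{b(G)+1}.$$

The point of the proof is that the local factors need not be computed. For each $n$, the number $a_{p^n}(G)$ has a leading term of some degree $d_n$ in $p$. We show that

$$\alpha(G)=\max_{n\ge1}\frac{d_n+1}{n}.$$

Only the finitely many $n$ attaining the maximum need attention, and an upper bound disposes of the rest. For example, the discrete Heisenberg group has $a_p=p+1$ and $a_{p^2}=p^3+2p^2+p+1$. These two leading terms produce the factors $\zeta(s-1)\zeta(2s-3)$ which account for its double pole at $s=2$.

The estimates we need concern volumes of the sets underlying the cone integrals of [9].

*Definition* 1.2. By *cone data* we mean nonzero polynomials $f,f_1,g_1,\dots,f_l,g_l$ in $\mathbb Z[x]=\mathbb Z[x_1,\dots,x_m]$.

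(1) For a prime $p$ and $n\ge0$, let $V(p,n)$ be the measure of

$$S(p,n)=\{x\in\mathbb Z_p^m: v(f(x))=n,\ v(f_j(x))\le v(g_j(x))\text{ for all }j\}.$$

(2) For $M>n\ge1$ and a field $k$, let $X_{n,M}(k)$ consist of the $x\in(k[t]/t^M)^m$ with

$$\operatorname{ord}_tf(x)=n,\qquad f_j(x)\ne0,\qquad \operatorname{ord}_tf_j(x)\le\operatorname{ord}_tg_j(x)\quad\text{for all }j.$$

This defines a finite disjoint union $X_{n,M}$ of locally closed subschemes of affine $mM$-space over $\mathbb Z$. Its codimension over $\mathbb Q$ does not increase with $M$, since all lifts of a point of $X_{n,M}$ lie in $X_{n,M+1}$. Let $\kappa_n$ be the eventual codimension, with the convention that the empty set has codimension $\infty$.

THEOREM 1.3. *For any cone data there is $c\in[0,\infty]$ with the following properties.*

(1) *For each real $b<c$ there is $n_0$ such that $V(p,n)\le p^{-bn}$ for all primes $p$ and all $n\ge n_0$.*

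(2) *If $c$ is finite, then $\kappa_n\le cn$ for some $n\ge1$. If $c$ is infinite, then so is every $\kappa_n$.*

(3) *Fix $n\ge1$. If $\kappa_n$ is finite, there is a nonzero finite product $E_n$ of number fields such that*

$$V(p,n)=\ell_{E_n}(p)p^{-\kappa_n}+O(p^{-\kappa_n-1/2}),$$

*where $\ell_E(p)$ is the number of prime ideals of norm $p$ in $E$. Otherwise $V(p,n)=O(p^{-R})$ for every $R$.*

The proof in [9] passes to a Lie ring and applies Hironaka's theorem to obtain an exact formula for the local factors. It then analyses this formula by a simplicial decomposition and Artin $L$-functions. The exceptional primes require a second formula, a rationality theorem, and Segal's comparison of uniform pro-$p$ groups with their Lie algebras. Sulca [19] removed the Lie ring but relies on [9] for the cone integrals. Bhowmik, Essouabri and Lichtin [4] reproved the analytic step, again starting from an exact formula. Derakhshan extended the result to definable integrals (see [8]). In computing local integrals, resolution can be exchanged for the $p$-adic cell decomposition of Denef [7] and Pas [15].

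We use neither resolution nor $p$-adic cell decomposition, and Theorem 1.3 (1) covers all primes at once. Beyond textbook algebra we quote four classical results: Hall's polynomials, the Lang–Weil estimate, the continuation of Dedekind zeta functions, and Delange's Tauberian theorem.

Several of the ideas have predecessors.

- Lemma 2.2 is a case of Robinson's elimination theorem [17]. We prove it directly, using a projection device in the style of Bieri and Groves [5].
- Phong, Stein and Sturm [16] estimate integrals one variable at a time through distances to roots. Avni [2] obtains a rational abscissa from approximate local factors.
- Parts (1) and (2) of Theorem 1.3 are akin to Mustață's description of the log canonical threshold by jets [14]. Compactness of spaces of valuations is used for such thresholds in [12].
- The comparison of $\mathbb Z/p^M$ with $\mathbb F_p[t]/t^M$ is a known instance of the Ax–Kochen principle [3], [1]. We prove it directly.
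- Dividing an Euler product by known zeta functions follows [9]. Proposition 5.1 is essentially in [10] and [19].

What appears to be new is the function $\Lambda$ of Section 2, which both bounds $p$-adic volumes from above and produces large families of jets.

Sections 2 and 3 prove Theorem 1.3. Section 4 treats Euler products, including those of general cone integrals, and Section 5 proves Theorem 1.1.

### Notation

$v$ denotes a valuation. On an algebraic closure of $\mathbb Q_p$ it is normalized by $v(p)=1$.

$\mathbb Z_p^m$ carries the Haar measure of total mass $1$.

"Almost all" means all but finitely many. Implied constants never depend on $p$.

## 2. An upper bound for volumes

In this section we define $c$ and prove Theorem 1.3 (1). We begin by eliminating a single variable.

*Definition* 2.1. (1) A *linear condition* is a finite Boolean combination of homogeneous linear inequalities with rational coefficients.

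(2) A *test field* is an algebraically closed field $K$ with a nontrivial real valuation which vanishes on the nonzero integers.

By Fourier–Motzkin elimination, existentially quantifying a variable in a linear condition gives another linear condition. The same one serves for every nonzero divisible subgroup of $\mathbb R$, and hence for the value group of every test field.

LEMMA 2.2. *Let $y$ be a tuple of variables and let $P_1,\dots,P_r\in\mathbb Z[y,z]$, $r\geq1$, have positive degree in $z$. There are nonzero $Q_1,\dots,Q_s\in\mathbb Z[y]$ and a linear condition $\Theta$ with the following property. Let $K$ be a test field, let $\eta$ be a tuple in $K$ at which no $Q_i$ vanishes, and let $\gamma\in v(K^\times)^r$. Then there is $\zeta\in K$ with $v(P_j(\eta,\zeta))=\gamma_j$ for all $j$ if and only if $\Theta\big(\gamma,v(Q_1(\eta)),\dots,v(Q_s(\eta))\big)$ holds.*

*Proof.* Let $L$ be the splitting field of $P_1\cdots P_r$ over $\mathbb Q(y)$, with Galois group $\mathcal G$ and set of roots $A$. For $a\in A$ write $P_j(y,a+z)=\sum_kb_{jk}(a)z^k$. Choose $Q_1$ so that the integral closure $B$ of $\mathbb Q[y,1/Q_1]$ in $L$ contains $A$ and has all nonzero $b_{jk}(a)$ as units. Evaluation at $\eta$ extends to a homomorphism $B\to K$. Fix one, and use it to regard elements of $B$ as elements of $K$.

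We claim that $\zeta$ exists if and only if, for some $a\in A$ and $\rho\in v(K^\times)$,

$$(2.1)\qquad \gamma_j=\min_k\big(v(b_{jk}(a))+k\rho\big)\quad\text{for all }j.$$

By Gauss's lemma this minimum is the valuation of the leading coefficient of $P_j$ plus $\sum_{a'}\min(\rho,v(a-a'))$, where $a'$ runs over the roots of $P_j$ with multiplicity. So it equals $v(P_j(\eta,\zeta))$ provided that

$$v(\zeta-a')=\min(\rho,v(a-a'))\quad\text{for all }a'\in A.$$

Given $\zeta$, this holds when $a$ is a root nearest to $\zeta$ and $\rho=v(\zeta-a)$. Given $a$ and $\rho$, choose $u$ with $v(u)=\rho$. Then it holds for $\zeta=a+\theta u$, for almost all integers $\theta$. This proves the claim.

Now fix $a$ and list the nonzero $b_{jk}(a)$ as $b_1,\dots,b_q$. The valuations occurring in (2.1) for the conjugate root $\sigma a$ form the vector $\delta^\sigma=(v(\sigma b_1),\dots,v(\sigma b_q))$. For $1\le e\le q|\mathcal G|$ put

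$$\chi_e(T)=\prod_{\sigma\in\mathcal G}\Big(T-\sigma\big(b_1^{e}b_2^{e^2}\cdots b_q^{e^q}\big)\Big)\in\mathbb Q[y,1/Q_1][T].$$

The roots of $\chi_e$ have valuations $\sum_ie^i\delta_i^\sigma$. A vector $\delta$ is one of the $\delta^\sigma$ if and only if, for every $e$, the number $\sum_ie^i\delta_i$ is the valuation of a root of $\chi_e$. Indeed, in that case a single $\sigma$ serves for $q$ values of $e$, and Vandermonde's determinant gives $\delta=\delta^\sigma$.

Clear denominators in the $\chi_e$, for all $a$, and let $Q_2,\dots,Q_s$ be their nonzero coefficients. By the Newton polygon, $\lambda$ is the valuation of a root of $\sum c_kT^k$ exactly when $\min_k(v(c_k)+k\lambda)$ is attained at least twice. So being one of the $\delta^\sigma$ is a linear condition on $\delta$ and the $v(Q_i(\eta))$. Combine it with (2.1), eliminate $\delta$ and $\rho$, and take the disjunction over $a\in A$. $\square$

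Fix cone data. The *level* of a polynomial $P\in\mathbb Z[x]$ is the largest $i$ such that $x_i$ occurs in $P$. Constants have level $0$. If $P$ has level $i\ge1$, put $P'=\partial P/\partial x_i$.

Start with the set consisting of the cone data and $x_1,\dots,x_m$. For $i=m,m-1,\dots,1$ in turn, enlarge it in two steps.

- Adjoin all nonzero iterated $x_i$-derivatives of its members of level $i$.
- Apply Lemma 2.2 to the members of level $i$, with $y=(x_1,\dots,x_{i-1})$ and $z=x_i$. Adjoin the resulting polynomials $Q$, which have lower level, and call the resulting condition $\Theta_i$.

We obtain a finite set $\mathcal P$ of nonzero polynomials, closed under $P\mapsto P'$. Each $\Theta_i$ is a linear condition on vectors $\gamma=(\gamma_P)\in\mathbb R^{\mathcal P}$. Put $D=\sum_{P\in\mathcal P}\deg P$ and

$$\rho_i(\gamma)=\max\{\gamma_P-\gamma_{P'}:P\in\mathcal P\text{ of level }i\},\qquad\Lambda(\gamma)=\sum_{i=1}^m\rho_i(\gamma).$$

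A *semivaluation* is a map $w:\mathbb Z[x]\to[0,\infty]$ with $w(1)=0$, $w(0)=\infty$, $w(PQ)=w(P)+w(Q)$ and $w(P+Q)\ge\min(w(P),w(Q))$. If $w$ is finite on $\mathcal P$, we also regard it as a vector in $\mathbb R^{\mathcal P}$. Then $\rho_i(w)\ge w(x_i)\ge0$. For $P\in\mathcal P$ the sequence $P,P',P'',\dots$ reaches a nonzero integer $N_P$ in at most $D$ steps, so

$$(2.2)\qquad w(P)\le D\Lambda(w)+w(N_P).$$

For $x\in\mathbb Z_p^m$ define the semivaluation $w_x(P)=v(P(x))$. When estimating measures we discard the null set of $x$ at which a member of $\mathcal P$ vanishes.

LEMMA 2.3. *For all primes $p$ and all $R\ge0$, the set of $x\in\mathbb Z_p^m$ with $\Lambda(w_x)\ge R$ has measure at most $(D(R+2))^mp^{-R}$.*

*Proof.* The nonnegative integer $\rho_i(w_x)$ depends only on $x_1,\dots,x_i$. Fix $x_1,\dots,x_{i-1}$ and an integer $r_i\ge0$. If $\rho_i(w_x)\ge r_i$, then $v(P'(x)/P(x))\le-r_i$ for some $P\in\mathcal P$ of level $i$. But

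$$\frac{P'(x)}{P(x)}=\sum_a\frac1{x_i-a},$$

where $a$ runs over the roots of $P(x_1,\dots,x_{i-1},\cdot)$ in $\overline{\mathbb Q}_p$. So $v(x_i-a)\ge r_i$ for one of at most $D$ roots $a$. This confines $x_i$ to at most $D$ classes modulo $p^{r_i}$.

By Fubini's theorem, the set on which $\rho_i(w_x)\ge r_i$ for all $i$ has measure at most $D^mp^{-\sum r_i}$. The sets with $\sum r_i=\lceil R\rceil$ cover the set in the lemma, and there are at most $(R+2)^m$ of them. $\square$

*Definition* 2.4. A semivaluation $w$ is *normalized* if it is finite on $\mathcal P$, $w(f)=1$, and $w(f_j)\le w(g_j)$ for all $j$. It is *admissible* if in addition it vanishes on the nonzero integers. Put

$$c=\inf\{\Lambda(w):w\text{ admissible}\}\in[0,\infty].$$

LEMMA 2.5. *Let $w_k$ be normalized semivaluations such that $\Lambda(w_k)$ is bounded and $w_k(N)\to0$ for every nonzero integer $N$. Then a subsequence converges pointwise to an admissible $w$, and $\Lambda(w_k)\to\Lambda(w)$ along it.*

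*Proof.* Since $\mathbb Z[x]$ is countable and $[0,\infty]$ is compact, a subsequence converges pointwise. The limit is a semivaluation. It is finite on $\mathcal P$ by (2.2), and the remaining assertions follow by continuity. $\square$

*Proof of Theorem* 1.3 (1). We may assume $b>0$. Choose $b_1$ with $b<b_1<c$. We claim that there is $n_0$ such that $\Lambda(w_x)>b_1n$ for all $n\ge n_0$, all $p$ and all $x\in S(p,n)$.

Otherwise there are points $x^{(k)}\in S(p_k,n_k)$ with $n_k\to\infty$ for which the normalized semivaluations $w_k=w_{x^{(k)}}/n_k$ satisfy $\Lambda(w_k)\le b_1$. Whatever the primes $p_k$ are, we have $w_k(N)\le(\log_2|N|)/n_k\to0$. Lemma 2.5 then gives $c\le b_1$, a contradiction.

By Lemma 2.3, $V(p,n)\le(D(b_1n+2))^mp^{-b_1n}$ for $n\ge n_0$. This is at most $p^{-bn}$ as soon as $(D(b_1n+2))^m\le2^{(b_1-b)n}$. $\square$

## 3. Volumes and spaces of jets

We first show that the exponent $c$ is realized by a family of jets. Let $\Theta$ be the conjunction of $\Theta_1,\dots,\Theta_m$ with the conditions

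$$\gamma_P=0\text{ for constant }P,\qquad\gamma_{x_i}\ge0,\qquad\gamma_{f_j}\le\gamma_{g_j}.$$

LEMMA 3.1. *If $c$ is finite, some $\gamma\in\mathbb Q^{\mathcal P}$ satisfies $\Theta$, $\gamma_f=1$ and $\Lambda(\gamma)\le c$.*

*Proof.* Lemma 2.5, applied to a minimizing sequence, gives an admissible $w$ with $\Lambda(w)=c$. It induces a valuation on the fraction field of $\mathbb Z[x]/w^{-1}(\infty)$, which extends to an algebraic closure. Thus $w(P)=v(P(\xi))$ for a point $\xi$ over a test field. By Lemma 2.2, $w$ satisfies $\Theta$.

Consider the linear forms occurring in $\Theta$, together with the pairwise differences of the forms $\gamma_P-\gamma_{P'}$. Let $\Pi$ be the set of $\gamma$ with $\gamma_f=1$ at which each of these forms has the same sign ($+$, $0$ or $-$) as at $w$. Then $\Pi$ is a nonempty open subset of a rational affine subspace, $\Theta$ holds on $\Pi$, and $\Lambda$ is linear on $\Pi$. If $\Lambda$ is constant there, take any rational point of $\Pi$. Otherwise the subset where $\Lambda<c$ is nonempty and open in $\Pi$, so it contains a rational point. $\square$

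*Proof of Theorem* 1.3 (2). A point of $X_{n,M}(\mathbb C)$ lifts to a point $\xi\in\mathbb C[t]^m$ at which no member of $\mathcal P$ vanishes. Then $P\mapsto\operatorname{ord}_tP(\xi)/n$ is admissible. So $c$ is finite if some $\kappa_n$ is.

Suppose that $c$ is finite. Take $\gamma$ from Lemma 3.1 and write $\rho_i=\rho_i(\gamma)\ge0$. Choose algebraically independent $u_1,\dots,u_m\in\mathbb C$, and let $k_i$ be the algebraic closure of $\mathbb Q(u_1,\dots,u_i)$ in $\mathbb C$. The field $K_i$ of Puiseux series in $t$ over $k_i$ is a test field with value group $\mathbb Q$. We construct successively

$$\xi_i=a_i+u_it^{\rho_i}\in K_i,\qquad a_i\in K_{i-1},$$

so that $v(P(\xi_1,\dots,\xi_i))=\gamma_P$ for all $P\in\mathcal P$ of level at most $i$.

Given $\xi_1,\dots,\xi_{i-1}$, the condition $\Theta_i$ and Lemma 2.2 provide $a_i\in K_{i-1}$ with $v(P(\xi_1,\dots,\xi_{i-1},a_i))=\gamma_P$ for all $P\in\mathcal P$ of level $i$. For such $P$, Taylor's formula gives

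$$P(\xi_1,\dots,\xi_i)=\sum_{\nu\ge0}\frac1{\nu!}\,\frac{\partial^\nu P}{\partial x_i^\nu}(\xi_1,\dots,\xi_{i-1},a_i)\,u_i^\nu t^{\nu\rho_i}.$$

Every nonzero derivative here belongs to $\mathcal P$. By the definition of $\rho_i$, each term has valuation at least $\gamma_P$, with equality for $\nu=0$. The coefficient of $t^{\gamma_P}$ is therefore a nonzero polynomial in $u_i$ over $k_{i-1}$. It does not vanish, which completes the construction.

Note that $v(a_i)=\gamma_{x_i}\ge0$. Replace $t$ by $t^n$, where $n$ is a common denominator for all exponents, and put $r_i=n\rho_i$. Now

$$\xi_i=a_i+u_it^{r_i},\qquad a_i\in k_{i-1}[[t]],\qquad\operatorname{ord}_tP(\xi)=n\gamma_P\quad(P\in\mathcal P).$$

Next we replace each constant $u_i$ by a generic power series. Choose algebraically independent $u_{i\nu}\in\mathbb C$, $\nu\ge0$, with $u_{i0}=u_i$, and put $U_i=\sum_\nu u_{i\nu}t^\nu$. Let $k_i^*$ be the algebraic closure in $\mathbb C$ of the field generated by the $u_{j\nu}$ with $j\le i$. The substitution $u_i\mapsto U_i$ defines a homomorphism $\varphi:\mathbb Q(u_1,\dots,u_m)\to\mathbb C[[t]]$ with $\varphi(a)\equiv a\bmod t$. By Hensel's lemma it extends uniquely to $k_m$ with the same property, and $\varphi(k_i)\subset k_i^*[[t]]$. Applying it to coefficients gives a ring homomorphism $\varphi:k_m[[t]]\to\mathbb C[[t]]$ which fixes $t$ and preserves $\operatorname{ord}_t$.

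Hence $\varphi(\xi)\bmod t^M$ lies in $X_{n,M}(\mathbb C)$ for all large $M$. We have

$$\varphi(\xi_i)=\varphi(a_i)+t^{r_i}U_i,\qquad\varphi(a_i)\in k_{i-1}^*[[t]].$$

So the coefficients of $t^{r_i},\dots,t^{M-1}$ in $\varphi(\xi_i)$ lie in $k_i^*$ and are algebraically independent over $k_{i-1}^*$. The coordinates of our point therefore generate a field of transcendence degree at least $mM-\sum r_i$ over $\mathbb Q$. Thus $\kappa_n\le\sum r_i=n\Lambda(\gamma)\le cn$. $\square$

It remains to compare $\mathbb Z/p^M$ with $\mathbb F_p[t]/t^M$. We do this by choosing $p$-adic digits for which no carrying can affect the valuations in question.

LEMMA 3.2. *Let $\mathcal F\subset\mathbb Z[y_1,\dots,y_k]$ be finite. For almost all $p$, reduction modulo $p$ has a section $\sigma:\mathbb F_p^k\to\mathbb Z_p^k$ such that the $i$-th coordinate of $\sigma(y)$ depends only on $y_1,\dots,y_i$, and $F(\sigma(y))$ is zero or a unit for all $F\in\mathcal F$ and all $y$.*

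*Proof.* We use induction on $k$, the case $k=0$ being clear. Regard the members of $\mathcal F$ as polynomials in $z=y_k$. Truncate the product of each subset of $\mathcal F$ at each positive degree, and form the Sylvester matrix of the truncation and its derivative. Apply the inductive hypothesis to all minors of these finitely many matrices, together with the coefficients of the members of $\mathcal F$.

Let $\eta$ be the resulting lift of $(y_1,\dots,y_{k-1})$. Each $F(\eta,z)$ is zero or has a unit as leading coefficient. Let $R(z)$ be the product of the nonzero ones. If $R$ is not constant, the Sylvester matrix of $R$ and $dR/dz$ has the same rank over $\mathbb Q_p$ and $\mathbb F_p$. For $p>\deg R$ its corank is $\deg R$ minus the number of distinct roots. Hence reduction is a bijection from the roots of $R$ to those of $R\bmod p$.

If $y_k\in\mathbb F_p$ is a root of $R\bmod p$, lift it to the unique root of $R$ above it. By uniqueness this lift lies in $\mathbb Z_p$, and it is a root of every $F(\eta,z)$ whose reduction vanishes at $y_k$. Otherwise lift $y_k$ arbitrarily. $\square$

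We use the Lang–Weil estimate [13] in the following form; see [18, Chapter 7].

PROPOSITION 3.3. *Let $X$ be a separated scheme of finite type over $\mathbb Z$ whose generic fibre is nonempty of dimension $d$. Let $E$ be the product of number fields corresponding to the Galois action on the geometric components of dimension $d$. Then $\operatorname{card}X(\mathbb F_p)=\ell_E(p)p^d+O(p^{d-1/2})$.*

Here, for almost all $p$, the number $\ell_E(p)$ counts the components fixed by Frobenius. If the generic fibre is empty, then $X(\mathbb F_p)$ is empty for almost all $p$.

*Proof of Theorem* 1.3 (3). Fix $M>n$. Let $y_0,\dots,y_{M-1}$ be $m$-tuples of variables, ordered block by block. For each $P$ in the cone data write

$$P\Big(\sum_\nu y_\nu t^\nu\Big)=\sum_\nu P_\nu(y)t^\nu,$$

and apply Lemma 3.2 to all the $P_\nu$. For $y\in\mathbb F_p^{mM}$ put $x(y)=\sum_\nu\sigma(y)_\nu p^\nu\in\mathbb Z_p^m$. If $y$ and $\tilde y$ first differ in block $\nu$, then $x(y)\not\equiv x(\tilde y)\bmod p^{\nu+1}$. So the $x(y)$ represent each class modulo $p^M$ exactly once.

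In the sum $P(x(y))=\sum_\nu P_\nu(\sigma(y))p^\nu$ every coefficient is zero or a unit. Hence $v(P(x(y)))=\operatorname{ord}_tP(\sum y_\nu t^\nu)$. The part of $S(p,n)$ on which $v(f_j(x))<M$ for all $j$ is a union of classes modulo $p^M$. For almost all $p$ its measure is therefore $p^{-mM}\operatorname{card}X_{n,M}(\mathbb F_p)$.

On the rest of $S(p,n)$, the inequality (2.2) gives $\Lambda(w_x)\ge M/D$ when $p$ divides no $N_P$. By Lemma 2.3,

$$V(p,n)=p^{-mM}\operatorname{card}X_{n,M}(\mathbb F_p)+O(p^{-M/D}).$$

Take $M$ large and apply Proposition 3.3. $\square$

## 4. Zeta functions defined by Euler products

We now pass from estimates for the local coefficients to the global series. The Tauberian theorem we need is due to Delange [6].

THEOREM 4.1. *Let $Z(s)=\sum a_nn^{-s}$ have nonnegative coefficients and converge for $\Re(s)>\alpha>0$. Let $\omega$ be a positive integer. Suppose that $(s-\alpha)^\omega Z(s)$ extends holomorphically to a neighbourhood of $\Re(s)\ge\alpha$, with value $A\ne0$ at $\alpha$. Then*

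$$(4.1)\qquad\sum_{n\le N}a_n\sim\frac{A}{\alpha(\omega-1)!}N^\alpha(\log N)^{\omega-1},\qquad\sum_{n\le N}\frac{a_n}{n^\alpha}\sim\frac A{\omega!}(\log N)^\omega.$$

The second formula follows from the first by partial summation.

THEOREM 4.2. *Let $(a_n)$ be a nonnegative multiplicative sequence and let $b\in\mathbb R$. Suppose that:*

(i) *For each $n\ge1$, either $a_{p^n}=\ell_{E_n}(p)p^{d_n}+O(p^{d_n-1/2})$, with $d_n\in\mathbb Z$ and $E_n$ a nonzero finite product of number fields, or $a_{p^n}=O(p^{-R})$ for every $R$. In the second case put $d_n=-\infty$.*

(ii) *There is $n_0$ such that $a_{p^n}\le p^{bn}$ for all $p$ and all $n\ge n_0$.*

(iii) *$d_n+1>bn$ for some $n\ge1$.*

*Then $\alpha=\max_n(d_n+1)/n$ exists and is the abscissa of convergence of $Z(s)=\sum a_nn^{-s}$. For some $\delta>0$, the function $Z(s)$ is holomorphic on $\Re(s)>\alpha-\delta$ except for a pole at $\alpha$. If $\alpha>0$, then (4.1) holds with $\omega$ the order of the pole.*

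*Proof.* Let $n_1$ satisfy (iii). Increase $n_0$ so that $b+1/n_0<(d_{n_1}+1)/n_1$. Every number field has infinitely many prime ideals of prime norm, so (i) and (ii) give $d_n\le bn$ for $n\ge n_0$. Hence the maximum $\alpha$ exists and exceeds $b+1/n_0$. The set $J$ of $n$ which attain it is contained in $\{1,\dots,n_0-1\}$.

Put $Z_p(s)=\sum_{n\ge0}a_{p^n}p^{-ns}$. We claim that for some $\delta,\varepsilon>0$, uniformly on $\Re(s)\ge\alpha-\delta$,

$$(4.2)\qquad Z_p(s)=1+\sum_{n\in J}\ell_{E_n}(p)p^{d_n-ns}+O(p^{-1-\varepsilon}).$$

On the line $\Re(s)=\alpha$ there are three kinds of error.

- The error in (i) for $n\in J$ contributes $O(p^{-3/2})$.
- A term with $1\le n<n_0$ and $n\notin J$ contributes $O(p^{d_n-n\alpha})$, or $O(p^{-R})$ for every $R$.
- The terms with $n\ge n_0$ together contribute $O(p^{(b-\alpha)n_0})$, by (ii).

These finitely many exponents are all less than $-1$. They remain so when $\alpha$ is replaced by a slightly smaller number $\alpha-\delta>b$. This proves (4.2).

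Let $\zeta_E$ denote the product of the Dedekind zeta functions of the factors of $E$. For $n\in J$ we have $|p^{d_n-ns}|\le p^{-1+n\delta}$. After decreasing $\delta$ and $\varepsilon$, the Euler factor of $\zeta_{E_n}(ns-d_n)^{-1}$ at $p$ is therefore $1-\ell_{E_n}(p)p^{d_n-ns}+O(p^{-1-\varepsilon})$. Moreover, the product of $Z_p(s)$ with these factors for all $n\in J$ is a holomorphic function $\Phi_p(s)=1+O(p^{-1-\varepsilon})$.

Thus $\Phi=\prod_p\Phi_p$ converges absolutely and is holomorphic on $\Re(s)>\alpha-\delta$. Each $\Phi_p(\alpha)$ is positive, so $\Phi(\alpha)>0$. For $\Re(s)>\alpha$, the series $Z(s)$ converges absolutely by (4.2), and

$$Z(s)=\Phi(s)\prod_{n\in J}\zeta_{E_n}(ns-d_n).$$

A Dedekind zeta function is holomorphic on $\mathbb C$ except for a simple pole at $1$. For $n\in J$ we have $ns-d_n=1$ exactly when $s=\alpha$. So the right side gives the continuation, and its only pole is at $\alpha$. In particular $\alpha$ is the abscissa of convergence. The last assertion is Theorem 4.1. $\square$

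The following consequence is not needed for groups. It recovers the theorem on Euler products of cone integrals [9, Theorem 1.5], with a shift to make the abscissa positive as in [20].

COROLLARY 4.3. *Given cone data and a nonzero $g\in\mathbb Z[x]$, let $I_p(s)$ be the integral of $|f(x)|_p^s|g(x)|_p$ over the $x\in\mathbb Z_p^m$ with $v(f_j(x))\le v(g_j(x))$ for all $j$. Let $Z(s)=\prod_pI_p(s)/I_p(\infty)$, omitting the primes with $I_p(\infty)=0$. Unless $Z(s)$ converges everywhere, the conclusions of Theorem 4.2 hold for $Z(s-h)$, for every integer $h$.*

*Proof.* Adjoin a variable $z$ and the condition $v(g(x))\le v(z)$. For the new data, $I_p(s)=\sum_{n\ge0}V(p,n)p^{-ns}$. Outside a set of measure $O(1/p)$ all the polynomials are units, so $I_p(\infty)=V(p,0)=1+O(1/p)$. Theorem 1.3 gives (i) with $d_n=hn-\kappa_n$, and (ii) for every $b>h-c$. If $c=\infty$, all $d_n$ are $-\infty$ and $Z(s)$ converges everywhere. Otherwise Theorem 1.3 (2) gives (iii) for $b$ close to $h-c$. $\square$

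## 5. Nilpotent groups

Suppose first that $G$ is torsion-free, finitely generated and nilpotent, of Hirsch length $h\ge1$. We recall its Mal'cev coordinates [11], [10, §2].

Choose a basis $e_1,\dots,e_h$ adapted to a central series with infinite cyclic factors. Every element is uniquely $e_1^{u_1}\cdots e_h^{u_h}$. By Hall's theorem, products and powers are given in these coordinates by polynomials with rational coefficients. The same polynomials make $\mathbb Q_p^h$ a group with $\mathbb Q_p$-powers. The subgroup $\Gamma=\mathbb Z_p^h$ is the pro-$p$ completion of $G$, and $a_{p^n}(G)$ counts its open subgroups of index $p^n$.

The subgroups $\Gamma_i$ on which the first $i-1$ coordinates vanish form a central series of $\Gamma$. The $i$-th coordinate is a homomorphism $\Gamma_i\to\mathbb Z_p$ with kernel $\Gamma_{i+1}$. The Haar measure of $\Gamma_i$ is the additive measure in the remaining coordinates.

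PROPOSITION 5.1. *There are cone data such that, for all primes $p$ and all $n\ge0$,*

$$a_{p^n}(G)=(1-p^{-1})^{-h}p^{hn}V(p,n).$$

*Proof.* Consider tuples $y=(y_1,\dots,y_h)$ with $y_i\in\Gamma_i$. Their coordinates form an upper triangular matrix $(y_{ij})$. Put $f=y_{11}\cdots y_{hh}$ and assume $f\ne0$. Each $u\in\Gamma$ is uniquely $y_1^{\lambda_1}\cdots y_h^{\lambda_h}$ with $\lambda_k\in\mathbb Q_p$: take $\lambda_1=u_1/y_{11}$, pass to $y_1^{-\lambda_1}u$, and continue. This recursion shows that $\lambda_k=\lambda_k(u)$ is a polynomial over $\mathbb Q$ in $u$, $y$ and $1/f$, independent of $p$. It also shows that $\lambda_k(u)=0$ if $u\in\Gamma_j$ and $k<j$.

Let $H$ be an open subgroup of $\Gamma$, and let $p^{n_i}\mathbb Z_p$ be the set of $i$-th coordinates of elements of $H\cap\Gamma_i$. Call $y$ a *good basis* for $H$ if $y_i\in H$ and $v(y_{ii})=n_i$ for all $i$. The recursion then shows that $H$ consists of the $u$ with all $\lambda_k(u)\in\mathbb Z_p$. So $y$ determines $H$, and

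$$(5.1)\qquad\lambda_k(y_i^{-1}y_jy_i)\in\mathbb Z_p\quad\text{for all }i<j\text{ and all }k.$$

Conversely, assume (5.1). Let $H_i$ be the compact set of products $y_i^{\lambda_i}\cdots y_h^{\lambda_h}$ with exponents in $\mathbb Z_p$. Suppose that $H_{i+1}$ is a subgroup. By (5.1), $y_i$ conjugates it into itself. So do the positive powers of $y_i$ and, by continuity, all $y_i^\lambda$ with $\lambda\in\mathbb Z_p$. Hence $H_i$ is a subgroup. By descending induction $H_1$ is a closed subgroup. Since $H_1\cap\Gamma_i=H_i$, it is open and has $y$ as a good basis.

Now let $H$ have index $p^n$. Then $|\Gamma_i:H\cap\Gamma_i|=p^{n_i+\cdots+n_h}$, and $n=\sum n_i=v(f)$ for every good basis. The possible $y_i$ form a set of measure $(1-p^{-1})p^{-(n_i+\cdots+n_h)}$. So the good bases for $H$ have measure $(1-p^{-1})^hp^{-\sum in_i}$. Adjoin one more variable $z\in\mathbb Z_p$, subject to

$$(5.2)\qquad z\prod_iy_{ii}^{\,i-h}\in\mathbb Z_p.$$

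The pairs $(y,z)$ belonging to $H$ then have measure $(1-p^{-1})^hp^{-hn}$.

Write the nonzero functions in (5.1) and (5.2) over a common denominator as $g_j/(Nf^q)$, with $N,q$ positive integers and $g_j\in\mathbb Z[y,z]$. Put $f_j=Nf^q$. For these cone data, $S(p,n)$ is the disjoint union of the sets of pairs belonging to the subgroups of index $p^n$. $\square$

*Proof of Theorem* 1.1. Let $T$ be the torsion subgroup of $G$, which is finite. Apply Proposition 5.1 to $\overline G=G/T$, and take $c$ from Theorem 1.3. Since $\overline G$ maps onto $\mathbb Z$, we have $a_{p^n}(\overline G)\ge1$ for all $p$ and $n$. So Theorem 1.3 (1) forces $c\le h$. Put $\beta=h-c\ge0$. We check the hypotheses of Theorem 4.2 for $a_n=a_n(G)$.

If $p\nmid|T|$, every subgroup of $p$-power index contains $T$, so $a_{p^n}(G)=a_{p^n}(\overline G)$. Hence Theorem 1.3 (3) gives (i) with $d_n=hn-\kappa_n$.

By Theorem 1.3 (2) there is $n_1$ with $d_{n_1}\ge\beta n_1$. So (iii) holds for any $b$ with $\beta<b<\beta+1/n_1$. Fix such a $b$.

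For (ii), let $H$ have index $p^n$ in $G$. Its image in $\overline G$ has index $p^k$ with $n-\log_2|T|\le k\le n$, and is generated by $h$ elements. The subgroup $H$ is determined by $H\cap T$ and lifts to $H$ of these generators. So at most $2^{|T|}|T|^h$ subgroups have a given image. Choose $b_1$ with $\beta<b_1<b$. By Proposition 5.1 and Theorem 1.3 (1), for all $p$ and all $n$ beyond a bound independent of $p$,

$$a_{p^n}(G)\le2^{|T|}|T|^h\,(n+1)\,2^hp^{b_1n}\le p^{bn}.$$

Theorem 4.2 now applies. The abscissa $\alpha(G)=\max_n(d_n+1)/n$ is rational, and it is positive because it exceeds $\beta$. The continuation and both asymptotic formulas follow, with $b(G)=\omega-1$. $\square$

The proof identifies the order of the pole. It is the total number of number fields in the $E_n$, over those $n$ for which $(d_n+1)/n=\alpha(G)$.

The same argument treats the variants considered in [9]. To count normal subgroups, add the conditions $\lambda_k(e_i^{-1}y_je_i)\in\mathbb Z_p$ to (5.1). For a ring $L$ additively isomorphic to $\mathbb Z^h$, apply Proposition 5.1 to the additive group. Add $\lambda_k(y_iy_j)\in\mathbb Z_p$ to count subrings, or $\lambda_k(e_iy_j),\lambda_k(y_je_i)\in\mathbb Z_p$ to count ideals. In the ring case the ideals $p^kL$ show that $c\le h$.

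The method does not give the rationality of the individual local factors, or the explicit formulas for them in [9]. Theorem 1.1 requires neither.
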